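\documentclass[letterpaper, 10pt]{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Exp}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Prob}[1]{\Pr\left[#1\right]}
\newcommand{\Gnd}{\mathcal{G}_{n,d}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\exc}{exc}

\title{Random regular graphs of non-constant degree:\\
A short proof of two-point concentration\\ of the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Shimon and Krivelevich proved that the chromatic number of the
random regular graph $\Gnd$ is concentrated on two consecutive values
when $d=o(n^{1/5})$. We give a short, self-contained proof of their
theorem. It treats bounded and growing degrees together, and applies in
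the wider range $d\leq n^{1/4}/\ln^2n$. A martingale variance bound
shows that all but a few vertices can be colored with the smaller of
the two numbers of colors, and a greedy procedure completes the
coloring with one more color. All the information needed about $\Gnd$
comes from a single switching estimate.
\end{abstract}

\section{Introduction}
In the binomial random graph $\Gnp$, each pair of vertices from
$[n]=\{1,\ldots,n\}$ forms an edge with probability $p$, independently
of the other pairs. The subject of this paper is the random regular
graph $\Gnd$, which is chosen uniformly among the simple $d$-regular
graphs on $[n]$, where $dn$ is even. The two models often behave alike
when $d=np$, but the dependence between the edges of $\Gnd$ makes this
harder to prove, especially if $d$ grows with $n$. For background see
\cite{JLR} and the survey \cite{Wor}.

An event holds \emph{with high probability} (w.h.p.) if its probability
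tends to $1$ as $n\to\infty$. For a set $X$ of vertices of a graph,
$e(X)$ is the number of edges with both ends in $X$, and $N(X)$ is the
set of vertices outside $X$ that have a neighbor in $X$. We write
$\deg_X(v)$ for the number of neighbors of $v$ in $X$, and $\chi(G)$
for the chromatic number of $G$.

The study of the concentration of $\chi(\Gnp)$ began with Shamir and
Spencer \cite{SS}. {\L}uczak \cite{Luc} showed that two consecutive
values suffice for $p\leq n^{-5/6-\delta}$, and Alon and Krivelevich
\cite{AK} reached $p\leq n^{-1/2-\delta}$, where $\delta>0$ is any
constant. For $\Gnd$, Frieze and {\L}uczak \cite{FL} found that the
chromatic number is asymptotic to $d/(2\ln d)$ when $d\to\infty$ and
$d\leq n^{1/3-\delta}$. Achlioptas and Moore \cite{AM} adapted the
argument of \cite{Luc} to prove two-point concentration for constant
$d$. As explained in \cite{BK}, their proof applies to $\Gnd$ for
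$d\leq n^{1/9-\delta}$. The widest range known to us is that of the
following theorem.

\begin{thm}[Ben-Shimon and Krivelevich \cite{BK}]\label{t:BK}
Let $\varepsilon>0$ and $d=o(n^{1/5})$. If $n$ is large enough, then
$\Prob{\chi(\Gnd)\in\{t,t+1\}}\geq1-\varepsilon$ for some integer
$t=t(n,d,\varepsilon)$.
\end{thm}

The proof in \cite{BK} relies on the enumeration of regular graphs by
McKay and Wormald \cite{MW}, on the eigenvalue bound of Broder, Frieze,
Suen and Upfal \cite{BFSU}, on \cite{FL}, and, for $d\leq n^{1/10}$, on
\cite{AM}. It establishes five structural properties of $\Gnd$, and
uses them to analyze a random choice of color lists in an auxiliary
graph. Our aim is to give a simpler proof, which needs none of these
results and no list coloring. It also gives a stronger statement.

\begin{thm}\label{t:main}
Given $\varepsilon>0$, there is an $n_0$ with the following property.
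If $n>n_0$, $d\leq n^{1/4}/\ln^2n$ and $dn$ is even, then some integer
$t=t(n,d,\varepsilon)$ satisfies
\[
\Prob{\chi(\Gnd)\in\{t,t+1\}}\geq1-\varepsilon.
\]
\end{thm}

We keep the two-step plan that originates in \cite{SS,Luc} and is
followed in \cite{AK,AM,BK}: first color all vertices outside a small
set $U$ with $t$ colors, and then deal with $U$ using one new color.
Both steps are carried out differently here.

In the first step, \cite{BK} applies a tail bound in the Configuration
Model and divides by the probability that the resulting multigraph is
simple, which gives $|U|=O(\sqrt{nd^3})$. We take the exposure
martingale of the Configuration Model, but evaluate it along the
exposure of the \emph{simple} graph. It then fails to be a martingale
only by a total drift of $O(d^2\ln n)$. Its variance is small because a
switch rarely creates a monochromatic edge, and we obtain
$|U|\leq\sqrt n\ln^2n$.

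In the second step we use the idea of Alon and Krivelevich \cite{AK} of
making a color available at a vertex by giving the new color to all its
neighbors of that color. Since $U$ is now so small, this can be done
greedily, one vertex and one color at a time.

Section \ref{s:prelim} describes the exposure process and proves the
switching estimate. Section \ref{s:structure} derives from it two
lemmas on the structure of $\Gnd$. The two steps above are carried out
in Section \ref{s:proof}, and Section \ref{s:remarks} contains some
closing comments.

\section{Preliminaries}\label{s:prelim}
Theorem \ref{t:main} is trivial for $d\leq2$, as the chromatic number
is $1$ if $d=0$ and lies in $\{2,3\}$ if $d\in\{1,2\}$. From now on
$3\leq d\leq n^{1/4}/\ln^2n$ and $n$ is large. All asymptotic estimates
are uniform in $d$ and in the number of colors $t$. We put
\[
a=\left\lceil\frac{12n\ln n}{d}\right\rceil
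\qquad\mbox{and}\qquad s=\sqrt n\ln^2n,
\]
so that
\begin{equation}\label{e:param}
12n\ln n\leq ad\leq13n\ln n\qquad\mbox{and}\qquad
d^2s\leq\frac{n}{\ln^2n}.
\end{equation}

\subsection{The Configuration Model}
We recall the model of Bollob\'as \cite{Bol}. Give each vertex of $[n]$
its own $d$ \emph{points}. A \emph{pairing} is a perfect matching $Q$
of the $dn$ points. Regarding each pair as an edge between the vertices
of its two points yields a $d$-regular multigraph $G(Q)$, and $Q$ is
\emph{simple} if $G(Q)$ has no loops or multiple edges. Every simple
$d$-regular graph arises from exactly $(d!)^n$ pairings. We may
therefore take $\Gnd=G(P)$, where, throughout the paper, $P$ is a
uniformly random simple pairing.

We expose $P$ one pair at a time. Let $H$ be the set of pairs exposed
so far, and call a point \emph{free} if $H$ does not cover it. In one
\emph{step} we select a free point $x$, by a rule depending only on the
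earlier steps, and reveal its partner in $P$. The free points other
than $x$ are the \emph{candidates}, and $r=dn-2|H|-1$ denotes their
number. Given the earlier steps, $P$ is uniform among the simple
pairings containing $H$. Thus the candidate $y$ is the partner of $x$
with probability
\[
q_y=\Prob{xy\in P\mid H\subseteq P}.
\]
We abbreviate $H\cup\{xy\}$ to $H+xy$.

\subsection{The Switching Technique}
Fix $H$, $x$ and a candidate $y$. For a pairing $Q\supseteq H+xy$, not
necessarily simple, and a candidate $z$, let $Q^z$ be obtained from $Q$
by interchanging the points $y$ and $z$. Thus $Q^y=Q$, while for
$z\neq y$ the pairs $xy,zw$ of $Q$ are replaced by $xz,yw$. For each
$z$ this \emph{switch} maps the pairings containing $H+xy$ bijectively
to those containing $H+xz$. Hence
\begin{equation}\label{e:bij}
\mbox{each pairing containing $H$ equals $Q^z$ for exactly one choice
of $(Q,z)$.}
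\end{equation}

The next lemma says that the partner of $x$ is almost uniform. It is a
standard application of McKay's switching method \cite{McK}; see
\cite{GO} for more general estimates of this kind.

\begin{lem}\label{l:switch}
At every step, $(r-3d^2)q_y\leq1$ for each candidate $y$, and
\[
\sum_y\left|q_y-\frac1r\right|\leq\frac{6d^2}{r}.
\]
\end{lem}
\begin{proof}
Let $Q\supseteq H+xy$ be simple. Then $Q^z$ can fail to be simple only
if the vertices of $x$ and $z$ are equal or adjacent in $G(Q)$, or the
same is true of the vertices of $y$ and $w$. This excludes at most
$2d(d+1)\leq3d^2$ candidates $z$. By \eqref{e:bij}, there are at least
$r-3d^2$ times as many simple pairings containing $H$ as there are
containing $H+xy$, which is the first claim. It can be rewritten as
$q_y-1/r\leq3d^2q_y/r$. So the positive numbers among the $q_y-1/r$ add
up to at most $3d^2/r$. Since $\sum_y(q_y-1/r)=0$, the second claim
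follows.
\end{proof}

\section{Some structural properties of $\Gnd$}\label{s:structure}
\subsection{Independent sets}
We begin with two familiar first moment bounds, in a crude form that
suffices for us.

\begin{lem}\label{l:indep}
W.h.p.\ $\Gnd$ has no independent set of size $a$ and is not bipartite.
In particular, w.h.p.\ $\chi(\Gnd)\geq\max\{3,n/a\}$.
\end{lem}
\begin{proof}
Fix a set $S$ of $a$ vertices. Make $\lceil ad/2\rceil$ steps, always
selecting a point of $S$, and stop early if a pair inside $S$ appears.
At each step at least $\lfloor ad/2\rfloor$ candidates belong to $S$.
By Lemma \ref{l:switch}, the partner is one of them with probability at
least $(\lfloor ad/2\rfloor-6d^2)/r\geq a/(3n)$. Hence $S$ is
independent with probability at most $\exp(-a^2d/(6n))\leq n^{-2a}$,
and there are at most $n^a$ choices of $S$.

If $\Gnd$ is bipartite then, being regular, it has an independent set
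of size $n/2$. Fix a set $S$ of this size and proceed in the same way
for $\lceil2dn/5\rceil\geq6n/5$ steps. At each step $r\geq dn/5-1$, and
exactly $(r+1)/2$ candidates lie outside $S$. By Lemma \ref{l:switch},
the partner is one of them with probability $1/2+o(1)$. So $\Gnd$ is
bipartite with probability at most $2^n(1/2+o(1))^{6n/5}=o(1)$.
\end{proof}

\subsection{Edges spanned by a set and its neighbors}
Define the \emph{excess} of a vertex set $X$ by
\[
\exc(X)=e\big(X\cup N(X)\big)-|N(X)|.
\]
It counts the edges inside $X\cup N(X)$ that remain after one edge has
been used to attach each vertex of $N(X)$ to $X$.

\begin{lem}\label{l:excess}
Let $t\geq\max\{3,n/a\}$. W.h.p.\ every set $X$ of vertices of $\Gnd$
with $1\leq|X|\leq s$ satisfies $\exc(X)<t|X|/2$.
\end{lem}
\begin{proof}
Fix $X$ with $|X|=k\leq s$. The set $W=X\cup N(X)$ has at most
$m=d(d+1)k=o(dn)$ points. Start with $K=X$, and reveal the partners of
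the free points of $X$ one by one, adding to $K$ each new vertex
reached. At the end $K=W$. Now reveal the partners of the remaining
free points of $W$, leaving $K$ unchanged. Call a step a \emph{return}
if the partner belongs to a vertex that is already in $K$. Every edge
inside $W$ is revealed by one step, which is either a return or one of
the $|N(X)|$ steps that enlarge $K$. So there are exactly $\exc(X)$
returns.

There are at most $m$ steps. By Lemma \ref{l:switch}, each is a return
with probability at most $m/(r-3d^2)\leq2m/(dn)$, whatever happened
before. With $j=\lceil tk/2\rceil$, it follows that
\[
\Prob{\exc(X)\geq j}\leq\binom mj\left(\frac{2m}{dn}\right)^j
\leq\left(\frac{2\ee m^2}{jdn}\right)^j\leq\beta_k^{\,j},
\qquad\mbox{where }\beta_k=\frac{20d^3k}{tn}.
\]
By \eqref{e:param} we have $d/t\leq ad/n\leq13\ln n$ and
$\beta_k\leq260/\ln n<1$. The probability that some $X$ violates the
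claim is therefore at most
\[
\sum_{1\leq k\leq s}\binom nk\beta_k^{\,tk/2}\leq
\sum_{1\leq k\leq s}\left(\frac{\ee n}{k}\,\beta_k^{\,t/2}\right)^k.
\]
If $t\geq\ln n$, the expression in parentheses is at most
$\ee n(260/\ln n)^{(\ln n)/2}=o(1)$. If $t<\ln n$, then
$d\leq13\ln^2n$, and since $t\geq3$ the expression is at most
$(\ee n/k)\beta_k^{3/2}=O(d^{9/2}\sqrt{s/n})=o(1)$. Both bounds are
uniform in $k$, so the sum is $o(1)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}
We first show that if $t$ colors suffice with probability bounded away
from zero, then w.h.p.\ they suffice for all but $s$ vertices. The
function $g$ below is the one that defines the usual exposure
martingale of the Configuration Model \cite[Theorem 2.19]{Wor}.
Step-by-step comparisons of a random regular graph with a simpler
process were used earlier, for a different purpose, in \cite{KV,DFRS}.

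\begin{lem}\label{l:almost}
Fix $\eta>0$, and let $t\geq n/a$ be an integer with
$\Prob{\chi(\Gnd)\leq t}\geq\eta$. Then w.h.p.\ $\Gnd$ can be made
$t$-colorable by deleting at most $s$ vertices.
\end{lem}
\begin{proof}
Call a map $[n]\to[t]$ \emph{admissible} if it uses no color more than
$a$ times. Such maps exist because $ta\geq n$. For any pairing $Q$, let
$Y(Q)$ be the least number of monochromatic edges of $G(Q)$, loops
included, under an admissible map. As we may delete one end of each
monochromatic edge, it suffices to show that w.h.p.\ $Y(P)\leq s$.

Let $g(H)$ be the average of $Y$ over \emph{all} pairings containing
$H$, simple or not. Consider one step of the exposure of $P$, and for
each candidate $y$ put $D_y=g(H+xy)-g(H)$. Each candidate is the
partner of $x$ in equally many pairings containing $H$, so
$\sum_yD_y=0$. By \eqref{e:bij}, $D_y$ is the average of $Y(Q)-Y(Q^z)$
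over all $Q\supseteq H+xy$ and all candidates $z$. A switch replaces at
most two pairs, so $|D_y|\leq2$.

Next, fix $Q$ and an admissible map attaining $Y(Q)$. A color class has
at most $ad$ points, so each of the new pairs $xz$ and $yw$ is
monochromatic for at most $ad$ choices of $z$. Using the same map for
every $Q^z$ gives $\sum_z(Y(Q^z)-Y(Q))\leq2ad$, and hence
$D_y\geq-2ad/r$. Summing the inequalities $(2-D_y)(D_y+2ad/r)\geq0$
over $y$, and using $\sum_yD_y=0$, we get $\sum_yD_y^2\leq4ad$.
Lemma \ref{l:switch} now lets us pass from the uniform weights $1/r$ to
the true probabilities $q_y$:
\begin{equation}\label{e:step}
\Big|\sum_yq_yD_y\Big|\leq\frac{12d^2}{r},\qquad
\sum_yq_yD_y^2\leq\frac{4ad+24d^2}{r}\leq\frac{5ad}{r}.
\end{equation}

Expose the whole of $P$, always selecting the first free point in some
fixed order. The value of $g$ moves from the constant
$\mu=g(\emptyset)$ to $g(P)=Y(P)$. Let $\Delta_i$ be its increment at
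step $i$, and let $M_i$ be the expectation of $\Delta_i$ given the
earlier steps. The successive values of $r$ are $dn-1,dn-3,\ldots,1$,
and their reciprocals add up to at most $1+\frac12\ln(dn)\leq\ln n$. By
\eqref{e:step}, we always have $\sum_i|M_i|\leq12d^2\ln n$. The
martingale differences $\Delta_i-M_i$ are orthogonal, so \eqref{e:step}
also gives
\[
\Exp{\Big(\sum_i(\Delta_i-M_i)\Big)^2}\leq\sum_i\Exp{\Delta_i^2}
\leq5ad\ln n.
\]
By the Cauchy--Schwarz inequality and \eqref{e:param},
\begin{equation}\label{e:conc}
\Exp{|Y(P)-\mu|}\leq12d^2\ln n+\sqrt{5ad\ln n}\leq9\sqrt n\ln n.
\end{equation}

By Lemma \ref{l:indep}, w.h.p.\ every proper $t$-coloring of $\Gnd$ is
admissible, so $\Prob{Y(P)=0}\geq\eta/2$. Thus \eqref{e:conc} implies
first that $\mu\eta/2\leq9\sqrt n\ln n$, and then that
$\Exp{Y(P)}\leq(9+18/\eta)\sqrt n\ln n=o(s)$. Markov's inequality
completes the proof.
\end{proof}

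We turn to the theorem itself. Assume that $\varepsilon<1$, and let $t$
be the smallest integer with $\Prob{\chi(\Gnd)\leq t}\geq\varepsilon/2$.
Lemma \ref{l:indep} gives $t\geq\max\{3,n/a\}$. By Lemmas
\ref{l:almost} and \ref{l:excess}, w.h.p.\ $\Gnd$ has a set $U$ of at
most $s$ vertices that satisfies the hypotheses of
Proposition \ref{p:recolor} below, in which case $\chi(\Gnd)\leq t+1$.
Together with the minimality of $t$, this yields
\[
\Prob{\chi(\Gnd)<t}+\Prob{\chi(\Gnd)>t+1}
\leq\frac{\varepsilon}{2}+o(1)\leq\varepsilon.
\]
Theorem \ref{t:main}, and with it Theorem \ref{t:BK}, is thus reduced
to the following deterministic statement.

\begin{prop}\label{p:recolor}
Let $G=(V,E)$ be a graph and let $U\subseteq V$. If $G[V\setminus U]$
is $t$-colorable and $\exc(X)<t|X|/2$ for every nonempty
$X\subseteq U$, then $G$ is $(t+1)$-colorable.
\end{prop}
\begin{proof}
All neighborhoods and degrees are taken in $G$. We prove by induction
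on $|X|$ that, for every $X\subseteq U$, the graph
$G[(V\setminus U)\cup X]$ has a proper coloring with colors from
$[t+1]$ in which the color $t+1$ appears only inside $W=X\cup N(X)$.
The case $X=\emptyset$ holds by assumption, and the case $X=U$ gives
the proposition.

Let $X\neq\emptyset$, and put $B=\{v\in W:\deg_W(v)\geq2\}$. We have
$2e(W)=\sum_{v\in W}\deg_W(v)$ and
$\sum_{v\in X}\deg_W(v)=\sum_{v\in W}\deg_X(v)$, so
\[
2\exc(X)=\sum_{v\in X}\deg_X(v)
+\sum_{v\in N(X)}\big(\deg_X(v)+\deg_W(v)-2\big).
\]
Every term on the right is nonnegative, and the term of a vertex
$v\in B$ is at least $\deg_X(v)$. Therefore
\[
\sum_{u\in X}\deg_B(u)=\sum_{v\in B}\deg_X(v)\leq2\exc(X)<t|X|,
\]
and some $u\in X$ has fewer than $t$ neighbors in $B$.

Take the coloring given by induction for $X\setminus\{u\}$. It leaves
$u$ uncolored and uses the color $t+1$ only inside $W\setminus\{u\}$.
Choose a color $c\in[t]$ that appears on no neighbor of $u$ in $B$, and
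give the color $t+1$ to all neighbors of $u$ of color $c$. Each of them
lies in $W\setminus B$, so its only neighbor in $W$ is $u$. Since the
color $t+1$ is still confined to $W\setminus\{u\}$, the coloring
remains proper. Now give $u$ the color $c$.
\end{proof}

\section{Concluding remarks and open problems}\label{s:remarks}
We have shown that $\chi(\Gnd)$ is concentrated on two consecutive
values for all $d\leq n^{1/4}/\ln^2n$. Two questions raised in
\cite{BK} lie beyond the argument given here.
\begin{itemize}
\item Does two-point concentration hold for all $d\leq n^{1/2-\delta}$,
as it does in the binomial model? The exponent $1/4$ appears twice in
our proof. Lemma \ref{l:excess} needs $d^3s/n$ to be small compared
with $t$, and the drift term $d^2\ln n$ in \eqref{e:conc} exceeds
$\sqrt n\ln n$ once $d>n^{1/4}$.
\item What are the two values? Our $t$ is defined as a quantile, and
the proof does not locate it. For constant $d$, precise answers are
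given in \cite{AM,KPW,CEH}.
\end{itemize}

\end{document}
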